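\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\CHull}{CHull}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Cubes maximize sprawl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sprawl of a normed space is the mean distance between two points of its unit sphere, drawn from cone measure. For the norm of a word metric on $\Z^d$, it is the limiting normalized distance between two words of equal length. Duchin, Leli\`evre and Mooney conjectured that sprawl is largest for the cube and smallest for the round sphere. We prove the first assertion in every dimension, with equality only for parallelepipeds, and we prove both assertions in the plane. We also settle their corresponding question about balls, in a stronger form: two uniform points of the unit ball of any $d$-dimensional normed space are within distance $t\le 2$ with probability at least $(t-t^2/4)^d$, the value for the cube.
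\end{abstract}

\maketitle

\section{Introduction}

How far apart are two typical words of the same length? In a non-elementary hyperbolic group they are almost as far apart as the triangle inequality allows. In a free abelian group there are shortcuts, and their size depends on the generators. The purpose of this paper is to find, in every rank, the generating sets for which the shortcuts are smallest.

Let $S=-S$ be a finite generating set of $\Z^d$, let $|\cdot|$ be word length, and let $S_n$ and $B_n$ be the sphere and the ball of radius $n$. The \emph{sprawl} of this word metric is
$$E(\Z^d,S)=\lim_{n\to\infty}\frac1{|S_n|^2}\sum_{x,y\in S_n}\frac{|x-y|}{n}.$$
Duchin, Leli\`evre and Mooney \cite{DLM1} turned this into a quantity of convex geometry. By a \emph{body} we will mean a compact convex set $Q=-Q\subset\R^d$ with nonempty interior. Write $\|\cdot\|$ for the norm with unit ball $Q$, and $L$ for the boundary of $Q$. The \emph{cone measure} $\mu$ of a subset of $L$ is the proportion of the volume of $Q$ lying in the cone over that subset. For $p\ge1$, put
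$$E_p(Q)=\int_{L^2}\|x-y\|^p\,d\mu^2,\qquad
\hat E_p(Q)=\frac1{\Vol(Q)^2}\int_{Q^2}\|x-y\|^p\,dx\,dy,$$
and drop the subscript when $p=1$. These numbers are unchanged by invertible linear maps. The equidistribution theorem of \cite{DLM1} gives
\begin{equation}\label{reduction}
E(\Z^d,S)=E(\CHull(S)),
\end{equation}
and it is deduced there that the sprawl is always less than $2$.

The \emph{Sprawl Conjecture} \cite[Conjecture 19]{DLM2}, \cite{DLM3} asserts that in each dimension $E$ is maximized by the cube and minimized by the Euclidean ball. The assertion about the cube is a reverse affine isoperimetric inequality, and its authors compare it with Mahler's conjecture. Our main result proves it. Throughout, $C$ denotes the cube $[-\frac12,\frac12]^d$.

\begin{theorem}[Cubes maximize sprawl]\label{main}
For every $d\ge2$ and every body $Q\subset\R^d$,
$$E(Q)\le E(C)=2+\frac2d-\frac{(2d+1)\,4^d}{2d^2\binom{2d}{d}}.$$
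More generally, $E_p(Q)\le E_p(C)$ and $\hat E_p(Q)\le\hat E_p(C)$ for every $p\ge1$. Equality holds in any one of these inequalities if and only if $Q$ is a parallelepiped.
\end{theorem}

The inequality $\hat E(Q)\le \hat E(C)$ was also left open in \cite{DLM2}. For balls we can compare entire distributions.

\begin{theorem}[Three dilates]\label{dilates}
Let $X,Y$ be independent uniform points of a body $Q\subset\R^d$. For all $a,b,c>0$, the probability that $aX+bY\in cQ$ is at least its value for the cube. In particular,
$$\mathbb P\bigl(\|X-Y\|\le t\bigr)\ \ge\ \Bigl(t-\frac{t^2}4\Bigr)^{d}\qquad(0\le t\le2).$$
\end{theorem}

Cone measure is a derivative of volume, so an inequality for balls does not by itself give one for spheres. The link is the next statement, which says that a body falls short of the cube by at least as much on the sphere as it does on the ball.

\begin{theorem}[Spheres versus balls]\label{sphereball}
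For every $d\ge2$, every body $Q\subset\R^d$ and every $p\ge1$,
$$E_p(C)-E_p(Q)\ \ge\ \hat E_p(C)-\hat E_p(Q)\ \ge\ 0.$$
\end{theorem}

In the plane we also obtain the minimum, and hence the whole conjecture.

\begin{theorem}[Rank two]\label{plane}
Every body $Q\subset\R^2$ satisfies $4/\pi\le E(Q)\le4/3$. The lower bound is attained only by ellipses and the upper bound only by parallelograms.
\end{theorem}

We do not prove that the Euclidean ball minimizes $E$ when $d\ge3$. That part of the conjecture remains open. The consequences of these theorems for word metrics are collected in \S\ref{applications}.

\section{The extremal problem}

The evidence for the conjecture in \cite{DLM2,DLM3} consists of exact formulas for special families, such as regular polygons, together with computer experiments and high-dimensional asymptotics. More is known about the minimum for balls. The Brascamp--Lieb--Luttinger inequality \cite{BLL} shows that ellipsoids minimize $\hat E$; see Gluskin and Milman \cite{GM}. Arias-de-Reyna, Ball and Villa \cite{ABV} showed that in high dimension most pairs of points of $Q$ are at distance at least $\sqrt2-o(1)$.

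The maximum arose independently in the work of Huang, Slomka, Tkocz and Vritsiou on Hadwiger's covering problem \cite[\S6]{HSTV}. They examine $\mathbb E\|X+Y\|$ for the cube, and suggest that its supremum over convex sets with barycenter at the origin behaves similarly. Theorem~\ref{main} confirms this in the symmetric case, with the exact value.

The symmetric Mahler conjecture has recently been settled in the preprint \cite{Mahler}, where the extremizers are all the Hanner polytopes. We use nothing from that work, and our extremizers are different. For example, the octahedron has sprawl $7/5$, while the three-dimensional cube has sprawl $64/45$ \cite{DLM1}.

Symmetrizing $Q$ makes it rounder, so it is of no direct help in reaching the cube. We leave $Q$ fixed and deform the \emph{constraints}. The conditions $\|x\|\le a$, $\|y\|\le b$, $\|x+y\|\le c$ say that $(\phi(x),\phi(y))$ lies in a certain planar hexagon for every functional $\phi$ of norm at most one. We slide the chords of this hexagon until it becomes a parallelogram, at which point the conditions decouple. Such movements of chords go back to Rogers and Shephard \cite{RS}, and the use of Brunn's theorem to control the volume along them is as in \cite{BLL}. The point here is to apply them to the hexagon. The resulting monotonicity is strong enough to survive the two differentiations that lead from balls to spheres.

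For completeness we compute the value for the cube, which was found in \cite{DLM2}. Put
$$q(r)=r(2-r),\qquad \beta_k=\int_0^1q(r)^k\,dr .$$
Two points of the boundary of $C$ lie on the same facet with probability $1/2d$, on opposite facets with probability $1/2d$, and on adjacent facets otherwise. So for $0<r<1$ their distance is at most $2r$ with probability
$$P(r)=\frac1{2d}\,q(r)^{d-1}+\frac{d-1}d\,r^2q(r)^{d-2}.$$
Using $r^2=2-q(r)-q'(r)$ and $2(d-1)\beta_{d-2}=(2d-1)\beta_{d-1}$, we get
$$2-E(C)=2\int_0^1P(r)\,dr=\frac{(2d+1)\beta_{d-1}-2}{d}.$$
Since $\beta_{d-1}=4^d/\bigl(2d\binom{2d}d\bigr)$, this is the formula in Theorem~\ref{main}.

\section{The ball inequality}\label{ball}

From now until \S\ref{ranktwo}, we scale $Q$ so that $\Vol(Q)=1$. We will use Brunn's theorem in the following form, which is immediate from the Brunn--Minkowski inequality \cite{Schneider}. \emph{If a compact convex set in $\R^k\times\R$ is symmetric about the origin, then the $k$-dimensional volume of its slice at height $\tau$ is even in $\tau$ and nonincreasing for $\tau\ge0$.}

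For $a,b,c>0$, define
$$G(a,b,c)=\Vol\bigl\{(x,y)\in\R^{2d}:\ \|x\|\le a,\ \|y\|\le b,\ \|x+y\|\le c\bigr\}.$$
This function is homogeneous of degree $2d$. It is symmetric in its three arguments, because it measures triples of vectors with sum zero. Let $h(a,b,c)$ be the same function for the interval $[-\frac12,\frac12]\subset\R$. For the cube we then have $G=h^d$.

If $c\ge a+b$, the third constraint is redundant, and $G=(ab)^d=h^d$. By symmetry, $G=h^d$ unless $(a,b,c)$ is \emph{triangular}, meaning that
$$\ell_1=\frac{b+c-a}2,\qquad \ell_2=\frac{a+c-b}2,\qquad \ell_3=\frac{a+b-c}2$$
are all positive. For a triangular triple, set
$$A=(A_1,A_2,A_3)=(\ell_2\ell_3,\ \ell_1\ell_3,\ \ell_1\ell_2).$$
The hexagon measured by $h$ is a rectangle with two corners removed, which gives
$$h(a,b,c)=ab-\ell_3^2=A_1+A_2+A_3.$$
The map $(a,b,c)\mapsto A$ is a bijection from triangular triples to $(0,\infty)^3$, and it commutes with permutations. We may therefore write $G(a,b,c)=\cG(A)$, where $\cG$ is symmetric and homogeneous of degree $d$.

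\begin{figure}[ht]
\begin{tikzpicture}[scale=1.3]
\foreach \t/\x/\lab in {0/0/0, 0.5/3/{1/2}, 1/6/1}{
\begin{scope}[xshift=\x cm]
\draw[thick,fill=blue!15] (1,{\t/2})--(0.5,{(1+\t)/2})--(-0.5,{(1-\t)/2})--(-1,{-\t/2})--(-0.5,{-(1+\t)/2})--(0.5,{-(1-\t)/2})--cycle;
\draw[red] (0.5,{(1+\t)/2})--(0.5,{-(1-\t)/2});
\draw[red] (-0.5,{(1-\t)/2})--(-0.5,{-(1+\t)/2});
\node at (0,-1.3) {$\tau=\lab$};
\end{scope}}
\end{tikzpicture}
\caption{The movement used in Proposition~\ref{sliding}, drawn in the $(w,z)$-plane for $Q=[-1,1]$ and $r=1/2$. Each vertical chord keeps its length.}
\end{figure}

\begin{prop}[Sliding]\label{sliding}
If two coordinates of $A\in(0,\infty)^3$ are moved closer together, keeping their sum and the remaining coordinate fixed, then $\cG(A)$ does not decrease. Moreover,
$$\cG(A)\ge(A_1+A_2+A_3)^d.$$
\end{prop}

\begin{proof}
Fix $0<r<1$ and put $s=1-r$. For $w\in\R^d$ and $-1\le\tau\le1$, let
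$$Z_\tau(w)=\bigl\{z\in\R^d:\ \|z+w\|\le1+s\tau,\ \ \|z-w\|\le1-s\tau,\ \ \|z-\tau w\|\le r\bigr\}.$$
With $w$ fixed, each condition bounds the norm of an affine function of $(z,\tau)$ by an affine function of $\tau$. Hence the pairs $(z,\tau)$ with $z\in Z_\tau(w)$ form a compact convex set. The map $(z,\tau)\mapsto(-z,-\tau)$ exchanges the first two conditions and preserves the third. By Brunn's theorem, $\Vol Z_\tau(w)$ is even in $\tau$ and nonincreasing on $[0,1]$. The same is then true of
$$\Phi(\tau)=2^d\int_{\R^d}\Vol Z_\tau(w)\,dw .$$

In the variables $x=z+w$ and $y=z-w$, the number $\Phi(\tau)$ is the volume of
$$\bigl\{(x,y):\ \|x\|\le1+s\tau,\ \ \|y\|\le1-s\tau,\ \ \|(1-\tau)x+(1+\tau)y\|\le2r\bigr\}.$$
At $\tau=1$ the last two conditions coincide, so $\Phi(1)=(2-r)^dr^d$. For $|\tau|<1$, rescaling $x$ by $1-\tau$ and $y$ by $1+\tau$ gives
$$\Phi(\tau)=(1-\tau^2)^{-d}\,G\bigl((1-\tau)(1+s\tau),\ (1+\tau)(1-s\tau),\ 2r\bigr).$$
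For the triple on the right, $\ell_1=r(1+\tau)$, $\ell_2=r(1-\tau)$ and $\ell_3=s(1-\tau^2)$. Each product of two of these is divisible by $1-\tau^2$, and homogeneity yields
\begin{equation}\label{phi}
\Phi(\tau)=\cG\bigl(rs(1-\tau),\ rs(1+\tau),\ r^2\bigr).
\end{equation}

Every $A\in(0,\infty)^3$ is a positive multiple of a triple of this form, with
$$\frac{2(1-r)}r=\frac{A_1+A_2}{A_3},\qquad \tau=\frac{A_2-A_1}{A_1+A_2}.$$
Moving $A_1$ and $A_2$ closer together decreases $|\tau|$, and changes neither $r$ nor the multiple. This proves the first assertion, by the symmetry of $\cG$. The coordinates in \eqref{phi} add up to $r(2-r)$, so the second assertion is the inequality $\Phi(\tau)\ge\Phi(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dilates}]
Proposition~\ref{sliding} gives $G\ge h^d$ on triangular triples, and $G=h^d$ on all others. The probability that $aX+bY\in cQ$ is $G(a,b,c)/(ab)^d$. Finally, $Y$ and $-Y$ have the same distribution, and $h(1,1,t)=t-t^2/4$ for $0<t\le2$.
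\end{proof}

To pass to spheres we need two further consequences of the proposition. Recall that $q(r)=r(2-r)=h(1,1,2r)$. Define the \emph{excess} $e(r)$, for $0<r\le1$, by
$$G(1,1,2r)=q(r)^d\bigl(1+e(r)\bigr).$$
It is a continuous function of $r$.

\begin{corollary}[The excess]\label{excess}
The function $e$ is nonnegative, bounded, and nondecreasing on $(0,\frac12]$. If $0<\eps<r<1$, then $h(1-\eps,1+\eps,2r)=q(r)-\eps^2$ and
$$G(1-\eps,1+\eps,2r)\le\bigl(q(r)-\eps^2\bigr)^d\bigl(1+e(\rho)\bigr),\qquad\text{where}\quad\rho=\frac{r^2-\eps^2}{r-\eps^2}.$$
\end{corollary}

\begin{proof}
Nonnegativity is Theorem~\ref{dilates}. By \eqref{phi} at $\tau=0$ and homogeneity,
\begin{equation}\label{normalized}
1+e(r)=\cG\Bigl(\frac{1-\alpha}2,\ \frac{1-\alpha}2,\ \alpha\Bigr),\qquad\alpha=\frac r{2-r}.
\end{equation}
As $r$ increases to $\frac12$, the number $\alpha$ increases to $\frac13$. Let $0<\alpha<\alpha'\le\frac13$. The second coordinate in \eqref{normalized} exceeds the third by $(1-3\alpha)/2$, which is more than $\alpha'-\alpha$. So transferring $\alpha'-\alpha$ from the second coordinate to the third brings them closer together. Averaging the first two coordinates then produces the triple for $\alpha'$. Neither step decreases $\cG$, which proves monotonicity. On $[\frac12,1]$ we have $1+e\le(4/3)^d$, because $G(1,1,2r)\le1$. Thus $e$ is bounded.

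For the triple $(1-\eps,1+\eps,2r)$ we have $A_1+A_2=2r(1-r)$ and $A_3=r^2-\eps^2$, with total $q(r)-\eps^2$. Replace $A_1$ and $A_2$ by their average, which does not decrease $\cG$. The new triple is $q(r)-\eps^2$ times the triple in \eqref{normalized} with $\rho$ in place of $r$, since
$$\frac{2(1-\rho)}\rho=\frac{2r(1-r)}{r^2-\eps^2}.\qedhere$$
\end{proof}

\section{The sphere inequality}

\subsection{General rank}

Fix $d\ge2$ and $p\ge1$, and consider
$$J_Q(a,b)=\int_{aQ}\int_{bQ}\|x+y\|^p\,dy\,dx,\qquad I(a,b)=J_C(a,b)-J_Q(a,b),$$
where $J_C$ is formed with the norm of the cube. These functions are symmetric and homogeneous of degree $m=2d+p$. Also,
$$I(1,1)=\hat E_p(C)-\hat E_p(Q).$$
Since $J_Q(a,b)=\int_0^\infty pc^{p-1}\bigl((ab)^d-G(a,b,c)\bigr)\,dc$, we have
\begin{equation}\label{layers}
I(a,b)=\int_0^\infty pc^{p-1}\bigl(G(a,b,c)-h(a,b,c)^d\bigr)\,dc\ \ge\ 0.
\end{equation}
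In particular,
\begin{equation}\label{diagonal}
I(1,1)=2^pp\int_0^1r^{p-1}q(r)^de(r)\,dr.
\end{equation}

The sphere average is a mixed second derivative of $J_Q$. To bound it, we show that $I$ cannot grow quickly away from the diagonal.

\begin{lemma}[Unequal radii]\label{unequal}
As $\eps\to0^+$,
$$I(1-\eps,1+\eps)\le(1+2p\eps^2)\,I(1,1)+O(\eps^4).$$
\end{lemma}

\begin{proof}
The triple $(1-\eps,1+\eps,2r)$ is triangular exactly when $\eps<r<1$. By \eqref{layers} and Corollary~\ref{excess},
\begin{equation}\label{offdiagonal}
I(1-\eps,1+\eps)\le2^pp\int_\eps^1r^{p-1}\bigl(q(r)-\eps^2\bigr)^d\,e(\rho(r))\,dr,
\end{equation}
where
$$\rho(r)=\frac{r^2-\eps^2}{r-\eps^2}=r-\eps^2\,\frac{1-r}{r-\eps^2}.$$
On $(\eps,1]$, the second expression shows that $\rho'\ge1$ and that $\rho(r)/r$ increases to $1$.

We would like to change variables, but $\rho$ is too far from the identity near $r=\eps$. The monotonicity of $e$ allows us to replace it there by a linear function. Put
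$$\lambda=2\rho(\tfrac12)=1-\frac{2\eps^2}{1-2\eps^2},\qquad
\sigma(r)=\begin{cases}\lambda r,&0\le r\le\frac12,\\ \rho(r),&\frac12\le r\le1.\end{cases}$$
For small $\eps$, this is a piecewise smooth increasing bijection of $[0,1]$, with
\begin{equation}\label{sigma}
\sigma'(r)\ge\lambda,\qquad\lambda r\le\sigma(r)\le r.
\end{equation}
If $\eps<r\le\frac12$, then $\rho(r)\le\sigma(r)\le\frac12$. Hence $e(\rho(r))\le e(\sigma(r))$ for all $r\in(\eps,1)$.

Next we compare the weights. Uniformly on $[0,1]$ we have $r-\sigma(r)=\eps^2\chi(r)+O(\eps^4)$, where $\chi(r)=2r$ for $r\le\frac12$ and $\chi(r)=(1-r)/r$ for $r\ge\frac12$. On both intervals, $2(1-r)\chi(r)\le1$. Therefore
$$q(r)-q(\sigma)=2(1-r)(r-\sigma)+(r-\sigma)^2\le\eps^2+O(\eps^4).$$
For $r>\eps$ the number $q(r)-\eps^2$ is positive, so it follows that
$$\bigl(q(r)-\eps^2\bigr)^d\le q(\sigma(r))^d+O(\eps^4).$$
Insert these two estimates into \eqref{offdiagonal}. As $e$ is bounded and nonnegative,
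$$I(1-\eps,1+\eps)\le2^pp\int_0^1r^{p-1}q(\sigma(r))^d\,e(\sigma(r))\,dr+O(\eps^4).$$
By \eqref{sigma}, $r^{p-1}\le\lambda^{-p}\sigma(r)^{p-1}\sigma'(r)$. Changing variables and using \eqref{diagonal}, we find that the right side is at most $\lambda^{-p}I(1,1)+O(\eps^4)$. Finally, $\lambda^{-p}=1+2p\eps^2+O(\eps^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphereball}]
The second inequality is \eqref{layers}. For the first, use polar coordinates with respect to $Q$:
$$J_Q(a,b)=d^2\int_0^a\!\!\int_0^b\Psi(s,t)\,(st)^{d-1}\,dt\,ds,\qquad\Psi(s,t)=\int_{L^2}\|sx+ty\|^p\,d\mu^2.$$
The function $\Psi$ is continuous, and $\Psi(1,1)=E_p(Q)$ by the symmetry of $\mu$. Put $u=1-\eps$ and $v=1+\eps$. Integrating over the square $[u,v]^2$ gives
$$J_Q(u,u)+J_Q(v,v)-2J_Q(u,v)=4d^2\eps^2E_p(Q)+o(\eps^2).$$
Subtract this from the same identity for $C$. Homogeneity and Lemma~\ref{unequal} give
\begin{align*}
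4d^2\eps^2\bigl(E_p(C)-E_p(Q)\bigr)+o(\eps^2)&=(u^m+v^m)\,I(1,1)-2I(u,v)\\
&\ge\bigl(m(m-1)-4p\bigr)\,\eps^2\,I(1,1)+O(\eps^4).
\end{align*}
Dividing by $4d^2\eps^2$ and letting $\eps\to0$, we obtain
$$E_p(C)-E_p(Q)\ \ge\ \frac{m(m-1)-4p}{4d^2}\,\bigl(\hat E_p(C)-\hat E_p(Q)\bigr).$$
The coefficient is at least $1$. Indeed, $m(m-1)-4p-4d^2=p^2+(4d-5)p-2d$, which increases with $p$ and equals $2d-4\ge0$ at $p=1$.
\end{proof}

\subsection{The case of equality}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequalities are contained in Theorem~\ref{sphereball}, and parallelepipeds give equality by linear invariance. Suppose that $E_p(Q)=E_p(C)$ or $\hat E_p(Q)=\hat E_p(C)$ for some $p\ge1$. In either case $I(1,1)=0$, by Theorem~\ref{sphereball}. Then $e$ vanishes identically, by \eqref{diagonal}. Write $V(z)=\Vol(Q\cap(Q+z))$. Since $G(1,1,c)=\int_{cQ}V(z)\,dz$, we get
\begin{equation}\label{flat}
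\int_QV(cz)\,dz=\Bigl(1-\frac c4\Bigr)^d\qquad(0<c\le2).
\end{equation}

We differentiate this at $c=0$. At almost every $x\in L$ there is a unique linear functional $\phi_x$ with $\phi_x(x)=1$ and $|\phi_x|\le1$ on $Q$. In terms of the Euclidean unit normal $\nu$ and surface measure $d\Sigma$, we have $\phi_x(z)=\langle z,\nu\rangle/\langle x,\nu\rangle$ and $d\mu=\frac1d\langle x,\nu\rangle\,d\Sigma$.

Fix $z\ne0$, and let $|z|_2$ be its Euclidean length. A chord of $Q$ parallel to $z$, of Euclidean length $l$, contributes $\min(l,c|z|_2)$ to $1-V(cz)$. So as $c$ decreases to $0$, the quotient $(1-V(cz))/c$ increases to $|z|_2$ times the volume of the projection of $Q$ to $z^\perp$. By Cauchy's projection formula, this limit is
$$\frac12\int_L|\langle z,\nu\rangle|\,d\Sigma=\frac d2\int_L|\phi_x(z)|\,d\mu(x).$$
Monotone convergence in \eqref{flat} now gives
\begin{equation}\label{half}
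\int_L\int_Q|\phi_x(z)|\,dz\,d\mu(x)=\frac12.
\end{equation}

Fix $\phi=\phi_x$. For $z$ uniform in $Q$, the variable $\phi(z)$ has a density $\omega$ on $[-1,1]$, where $\omega(t)$ is the $(d-1)$-volume of $Q\cap\{\phi=t\}$ times the Euclidean distance from the origin to $\{\phi=1\}$. By Brunn's theorem, $\omega$ is even and nonincreasing on $[0,1]$. Thus $\int_Q|\phi|\le\frac12$, with equality only if $\omega=\frac12$ on $(-1,1)$. In that case $\omega(1)=\frac12$ as well, because slice volumes of a compact set are upper semicontinuous. The face $Q\cap\{\phi=1\}$ then has cone measure $\omega(1)/d=1/2d$.

It follows from \eqref{half} that almost every point of $L$ lies in a facet of cone measure $1/2d$. Distinct facets meet in null sets, so there are exactly $2d$ such facets. Their union is closed and has full measure, so it is all of $L$. A centrally symmetric polytope in $\R^d$ with $2d$ facets is a parallelepiped.
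\end{proof}

\subsection{Rank two}\label{ranktwo}

In the plane, cone measure gives a canonical parametrization of $L$, and this leads to the lower bound. Scale $Q$ to have area $\pi$, and write $[\,\cdot\,,\cdot\,]$ for the determinant. Parametrize $L$ counterclockwise by twice the area swept out from the origin. This gives a Lipschitz curve $\gamma$ with
$$[\gamma(t),\gamma'(t)]=1\ \text{ a.e.},\qquad\gamma(t+\pi)=-\gamma(t),$$
and $\mu$ corresponds to the uniform distribution of $t$ modulo $2\pi$.

The next lemma is a special case of Kazdan's inequality \cite{Kazdan}, and we follow his argument. See \cite{Tabachnikov} for related questions about such curves.

\begin{lemma}[Quarter turns]\label{quarter}
We have $\int_0^{\pi/2}[\gamma(u),\gamma(u+\frac\pi2)]\,du\ge\frac\pi2$, with equality only if $Q$ is an ellipse.
\end{lemma}

\begin{proof}
After an area-preserving linear map, $\gamma=(\xi,\eta)$ with $\gamma(0)=(1,0)$. Then $\eta>0$ on $(0,\pi)$. The identity $\xi\eta'-\eta\xi'=1$ shows that $\eta(t)/\sin t\to1$ at both endpoints. So $\eta(t)=e^{f(t)}\sin t$ with $f$ bounded and continuous. The same identity gives $(\xi/\eta)'=-\eta^{-2}$, and hence
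$$[\gamma(u),\gamma(v)]=\eta(u)\eta(v)\int_u^v\frac{dt}{\eta(t)^2}\qquad(0<u<v<\pi).$$
The integral in the lemma is therefore $\int e^F\,d\theta$, where
$$F(u,t)=f(u)+f(u+\tfrac\pi2)-2f(t),\qquad d\theta=\frac{\sin u\cos u}{\sin^2t}\,dt\,du,$$
on the region $0<u<\frac\pi2$, $u<t<u+\frac\pi2$.

Direct integration shows that the $u$-marginal of $\theta$ has density $1$ on $(0,\frac\pi2)$, and that the $t$-marginal has density $\frac12$ on $(0,\pi)$. Thus $\theta$ has mass $\frac\pi2$ and $\int F\,d\theta=0$. The inequality follows from $e^F\ge1+F$.

Equality forces $F=0$, so $f$ is constant. Then $\eta=\sin t$, and $(\xi/\eta)'=-\eta^{-2}$ gives $\xi=\cos t+k\sin t$ for some constant $k$. This is an ellipse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
The upper bound and its equality case are Theorem~\ref{main} with $d=2$. For almost every $t$, the functional $z\mapsto[z,\gamma'(t)]$ supports $Q$ at $\gamma(t)$, so $\|z\|\ge[z,\gamma'(t)]$ for all $z$. Describe a pair of points of $L$ by the midpoint $t$ and the half-length $s$ of the shorter parameter interval between them. Using the symmetry of $\mu$,
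\begin{align*}
E(Q)&=\frac1{\pi^2}\int_0^{2\pi}\!\!\int_0^{\pi/2}\|\gamma(t-s)+\gamma(t+s)\|\,ds\,dt\\
&\ge\frac1{\pi^2}\int_0^{2\pi}\!\!\int_{-\pi/2}^{\pi/2}[\gamma(t-s),\gamma'(t)]\,ds\,dt\\
&=\frac1{\pi^2}\int_0^{2\pi}\!\!\int_{-\pi/2}^{\pi/2}[\gamma(u),\gamma'(u+s)]\,ds\,du
\ =\ \frac2{\pi^2}\int_0^{2\pi}[\gamma(u),\gamma(u+\tfrac\pi2)]\,du .
\end{align*}
The last integrand has period $\frac\pi2$. Lemma~\ref{quarter} therefore gives $E(Q)\ge4/\pi$, with equality only for ellipses. For the disk, the first line equals $4/\pi$.
\end{proof}

\section{Applications}\label{applications}

\subsection{Statistical hyperbolicity}

Combining \eqref{reduction} with Theorem~\ref{main} gives the sharp form of the bound $E<2$ from \cite{DLM1}.

\begin{corollary}[Extremal generators]
Let $d\ge2$. Among finite symmetric generating sets $S$ of $\Z^d$, the sprawl is largest exactly when $\CHull(S)$ is a parallelepiped. Its maximum value is
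$$E(C)=2-\sqrt{\pi/d}+O(1/d).$$
\end{corollary}

The asymptotic formula comes from Stirling's approximation. The maximum is attained by the king's moves $\{-1,0,1\}^d\setminus\{0\}$. The standard generators attain it when $d=2$, but for no larger $d$. In rank two, we can describe the whole range of values.

\begin{corollary}[The range in rank two]
The sprawls of planar bodies fill the interval $[4/\pi,4/3]$. The sprawls of word metrics on $\Z^2$ form a dense subset of $(4/\pi,4/3]$.
\end{corollary}

\begin{proof}
Cone measure has a density on the Euclidean unit circle proportional to the square of the radial function of $Q$. So $E$ is continuous in the Hausdorff metric, and it takes every intermediate value along a path of bodies from a disk to a square. Theorem~\ref{plane} excludes all other values, and excludes $4/\pi$ for polygons. Rational symmetric polygons are dense among bodies. Each of them has a dilate with integer vertices that contains the standard generators, and the nonzero lattice points of this dilate form a generating set with that convex hull.
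\end{proof}

\subsection{Asymptotic density}

Word length differs from the norm of $Q=\CHull(S)$ by a bounded amount, and $\frac1nB_n$ equidistributes in $Q$ \cite{DLM1}. The set of pairs with $\|x-y\|=t$ has measure zero. Theorem~\ref{dilates} therefore applies directly to pairs of words.

\begin{corollary}[Close pairs]
For every finite symmetric generating set of $\Z^d$ and every $0<t\le2$,
$$\lim_{n\to\infty}\frac{\#\{(x,y)\in B_n^2:\ |x-y|\le tn\}}{|B_n|^2}\ \ge\ \Bigl(t-\frac{t^2}4\Bigr)^d,$$
and the king's moves give equality.
\end{corollary}

Taking $t=1$ shows that, whatever the generators, the sum of two random elements of a large ball stays in that ball with limiting probability at least $(3/4)^d$.

\end{document}
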